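\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title[Stable range and unstable classes]{Characteristic classes of $Q$-manifolds:\\ the stable range and unstable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\codim}{\operatorname{codim}}

\keywords{$Q$-manifolds, characteristic classes, formal vector fields, graph complexes}

\begin{document}

\begin{abstract}
Lyakhovich, Mosman and Sharapov showed that the characteristic classes of a flat $Q$-manifold are generated by three series $A$, $B$, $C$, provided that the dimension is large compared with both the degree and the tensor type of the class. We give an explicit range which does not involve the tensor type. In dimension $p|q$, $p>0$, the classification holds in all degrees $r\le 2p/3$, and in all degrees $r<p$ if $q\ge p$. We also determine when the stability hypothesis can be omitted altogether. Among the dimensions with $q\ge1$, this happens exactly for $0|1$, $0|2$ and $0|3$. In each of the others we find a characteristic class which is not generated by the three series and is nonzero on an explicit $Q$-manifold.
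\end{abstract}

\maketitle

\section{Introduction}

A supermanifold $M$ with an odd vector field $Q$ such that $[Q,Q]=0$ is called a \textit{$Q$-manifold}. The Lie derivative $L_Q$ is then a differential on tensor fields, and we write $H_Q(M)$ for its cohomology. Two examples will be used below.

\begin{ex}
For a Lie algebra $\mathfrak a$ of dimension $q$, the Chevalley--Eilenberg differential is a quadratic homological vector field on the $0|q$-dimensional space $\Pi\mathfrak a$.
\end{ex}

\begin{ex}
If $X$ is an even vector field on a supermanifold $N$, and $\xi$ is the coordinate on $\R^{0|1}$, then $Q=\xi X$ is a homological vector field on $N\times\R^{0|1}$.
\end{ex}

Let $\nabla$ be a flat symmetric connection on $M$, and put $\Lambda=\nabla Q$. The tensors
\[
A_n=\Str\Lambda^{2n-1},\qquad B_n(X_1,\dots,X_n)=\nabla_{X_1}\Lambda\cdots\nabla_{X_n}\Lambda,\qquad C_n=\Str B_n
\]
are $L_Q$-closed. We include the identity endomorphism as $B_0$. General \textit{characteristic classes} are pulled back from the cohomology of a classifying space, which depends on $\dim M=p|q$. Such a class has a tensor type $(n,m)$, with $n$ lower and $m$ upper indices, and a \textit{degree} $r$, its homogeneity in $Q$.

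The classification theorem of Lyakhovich, Mosman and Sharapov \cite[Theorem 5.2]{LMS} says that for $p+q\gg r,n$ all classes come from the three series by tensor products and permutations of indices. It rests on the stability theorem of Fuks \cite{Fu}. Mosman and Sharapov \cite{MS} completed the stable classification for non-flat connections. Both papers leave open what happens in a fixed dimension, and \cite{MS} points out that further classes might exist there.

We prove two results about a fixed dimension. The first (Theorem \ref{class}) is that the classification holds \emph{for all tensor types at once} as soon as
\begin{equation}\label{range}
r<p\qquad\text{and}\qquad 3r\le 2p+\max(q-3,0).
\end{equation}
Behind it is a vanishing theorem, uniform in the weight, for the cohomology of the Lie superalgebra $L_1$ of formal vector fields without constant and linear terms (Theorem \ref{van}). The second result (Theorem \ref{unst}) is that the classification holds in all degrees if and only if $p=0$ and $q\le3$. In every other dimension with $q\ge1$, a new class is already nonzero for a polynomial field $Q$ on $\R^{p|q}$. In most of our examples it detects a Poincar\'e--Dulac resonance.

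For purely even spaces, estimates of the stable dimension go back to Feigin and Fuks \cite{FF}, who also studied the defining relations of $L_1$. We make no claim of novelty for the cases $q=0$, $r\le2$ of Theorem \ref{van}, or for the even example in Sec.~5. In the even case, a direct count of the indices that can be antisymmetrized reaches degrees of about $p/2$. Dotsenko \cite{Do} extended the stability theorem to derivations of free algebras over operads, with the degree and the weight both fixed. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that the cohomology of $L_1$ of an even space is finite-dimensional in each degree. We know of no earlier range for superspaces that is independent of the tensor type.

We do not determine the optimal range. For $q=0$ the classification fails in degree $r=p$. In that case \eqref{range} is therefore optimal for $p\le3$, and within a factor $3/2$ of optimal for all $p$. For $q>0$ we do not claim optimality. For $p=0$, $q\ge4$ we obtain unstable classes but no new range.

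In Sec.~2 we recall the classifying space. In Sec.~3 we split one connected component off a graph and express what remains through cochains of algebras of smaller rank. This gives an induction, carried out in Sec.~4. The unstable classes are constructed in Sec.~5. Two auxiliary lemmas are proved in Appendices A and B.

\subsection*{Terminology and notation}
All vector spaces are superspaces, and the sign rule takes into account both parity and cohomological degree. A complex is \textit{exact up to $s$} if its cohomology vanishes in all degrees $\le s$. The symmetric algebra is denoted by $S(\,\cdot\,)$. In Secs.~3 and 4 and in the appendices we extend scalars to $\C$, which does not affect the statements.

\section{The classifying $Q$-space}

Let $\dim V=p|q$, and let $G=GL(V)$ be the general linear supergroup. Denote by $\g_k$ the space of vector fields on $V$ with homogeneous coefficients of degree $k+1$. Put $L_0=\prod_{k\ge0}\g_k$ and $L_1=\prod_{k\ge1}\g_k$. The Chevalley--Eilenberg algebra $C(L_0)$ is generated by the components of tensors $c_k$ of type $(k,1)$, $k\ge1$, which are the coordinates on $\Pi\g_{k-1}$. We give $c_k$ degree $1$ and \textit{weight} $k-1$.

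Let $T=(V^*)^{\otimes n}\otimes V^{\otimes m}$, with $L_0$ acting through $\g_0=\mathfrak{gl}(V)$. The cohomology of the classifying space of \cite[Sec.~3]{LMS} is
\[
H^{n,m}_r=H^r\big((C(L_0)\otimes T)^G\big).
\]
On a flat $Q$-manifold, the substitution $c_k\mapsto\nabla^kQ$ induces a map $\chi:H_r^{n,m}\to H_Q(M)$. Its image consists, by definition, of the characteristic classes \cite[Definition 4.1]{LMS}.

Invariance under scalar matrices forces a cochain of type $(n,m)$ to have weight $w=n-m$. Let $K_w$ be the part of $C(L_1)$ of weight $w$. It is finite-dimensional and lies in degrees $\le w$. Its top term consists of polynomials in $c_2$.

The differential of $C(\g_0)\otimes K_w\otimes T$ has three parts: the differential $\partial_0$ of $C(\g_0)$, the differential $\partial$ of $K_w$, and the action of $c_1$ on $K_w\otimes T$. On invariants the third part equals $-2\partial_0$. After the change $c_1\mapsto-c_1$ we therefore have
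\begin{equation}\label{prod}
H^{n,m}_r=H^r\big((C(\g_0)\otimes K_w\otimes T)^G\big),\qquad w=n-m,
\end{equation}
where the right-hand side involves the ordinary tensor product of complexes. We call the cochains in $(K_w\otimes T)^G$, that is, those free of $c_1$, \textit{basic}. Put
\[
\mathcal B^{n,m}=H^w\big((K_w\otimes T)^G\big).
\]
By the first fundamental theorem for $G$ \cite{BR}, this space is spanned by contractions of copies of $c_2$ and of the identity tensor. The Jacobi relation reduces these to products of tensors of the $B$- and $C$-series with permuted indices \cite[Remark 5.1]{LMS}.

Basic classes do not require flatness. The construction below is well known; see \cite{Ka} and \cite{MS}, where it is attributed to Losik. We include the proof because the independence argument of \cite[Theorem 2.1]{LMS} changes the dimension of $V$, which is not allowed for unstable classes.

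\begin{prop}\label{basic}
A basic cocycle defines a class in $H_Q(M)$ for every $Q$-manifold of dimension $p|q$. This class is independent of the symmetric connection used to construct it, and agrees with $\chi$ when the connection is flat.
\end{prop}

\begin{proof}
The exponential map of $\nabla$ identifies the formal neighbourhood of the zero section in $TM$ with that of the diagonal in $M\times M$. It carries the field $(Q,Q)$ to a homological field $\hat Q=\hat Q_1+\hat Q_2+\cdots$. Here $\hat Q_1$ is the tangent lift of $Q$. For $k\ge2$ the field $\hat Q_k$ is vertical with coefficients of degree $k$, so it is a tensor of type $(k,1)$. For flat $\nabla$ this tensor is $\nabla^kQ$. The bracket with $\hat Q_1$ is the Lie derivative. Hence the equation $\hat Q^2=0$ says that $c_k\mapsto\hat Q_k$, $k\ge2$, intertwines the differentials.

Given two connections, apply the same construction to $Q+\theta\partial_t$ on $M\times\R^{1|1}$. Use the exponential map of $(1-t)\nabla_0+t\nabla_1$ along $M$ only, so that $V$ is unchanged. A basic cocycle gives a closed family $\Phi_t+\theta\Psi_t$. Thus $\partial_t\Phi_t=L_Q\Psi_t$, and it remains to integrate over $t\in[0,1]$.
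\end{proof}

\section{Graph complexes with a marked component}

The induction needs a larger class of complexes than $C(L_1)$. A \textit{triple} $(E,F,\phi)$ consists of two finite-dimensional complexes $E$, $F$ and a closed even element $\phi\in E\otimes F$ of degree $0$. Put
\[
K(E,F)=S\Big(\bigoplus_{k\ge2}(S^kE\otimes F)[-1]\Big).
\]
We picture a generator as a corolla of weight $k-1$. It has $k$ incoming legs labelled by $E$ and one outgoing leg labelled by $F$.

The differential is the sum of the differentials of $E$ and $F$ and of an operator $\partial$. This operator splits a corolla, in all possible ways, into two corollas with at least two incoming legs each. The two new legs, one incoming and one outgoing, are labelled by $\phi$. For $E=V$, $F=V^*$ and the canonical $\phi$, we recover $C(L_1)$. We write $K_w(E,F)$ for the part of weight $w$. Filtering by the number of corollas shows that $K_w$ preserves quasi-isomorphisms of triples.

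A triple is \textit{plain} if $E$ and $F$ lie in degree $0$. In that case $\phi$ gives maps $E^*\to F$ and $F^*\to E$, both denoted by $\phi$. Their common rank $p|q$ is the \textit{rank} of the triple. It may be smaller than the dimensions of $E$ and $F$.

\subsection{Graphs}
For finite sets $I$, $J$, let $\G(I,J)$ be the complex spanned by directed graphs with incoming legs $I$ and outgoing legs $J$. Every leg is attached to a vertex. Every vertex has one outgoing and at least two incoming half-edges. Vertices are odd and have degree $1$, and $\partial$ splits vertices as above.

The weight of a graph is $|I|-|J|$. Let $\G_w$ be the part of weight $w$, and $\G^c_w$ its connected part. A connected graph of weight $k$ is either a \textit{tree}, with $k+1$ incoming legs and one outgoing leg, or a \textit{wheel}, with one cycle, $k$ incoming legs and no outgoing leg. We use the following result.

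\begin{thm}[Fuks \cite{Fu}; see {\cite[Theorem 5.1]{LMS}}]\label{fuks}
The cohomology of $\G^c_k$ is concentrated in the top degree $k$, where all graphs are trivalent.
\end{thm}

Denote this cohomology by $X_k$.

Joining an outgoing leg to an incoming one commutes with $\partial$. We call a \textit{gluing module} any family of complexes $M(I,J)$, functorial for bijections, with natural pairwise commuting chain maps
\[
M(I,J)\to M(I\setminus i,J\setminus j),\qquad i\in I,\ j\in J.
\]
These are modules over the downward walled Brauer category. Examples are $\G_w$, $\G_k^c$ and $X_k$. The product of gluing modules is
\[
(M\boxtimes M')(I,J)=\bigoplus_{I=I_1\sqcup I_2,\ J=J_1\sqcup J_2}M(I_1,J_1)\otimes M'(I_2,J_2).
\]
Gluing a leg of one factor to a leg of the other is defined to be zero.

Given a triple, we form a complex $\LL(M)=\LL(M;E,F)$ as follows. Take an element of $M$ and join some disjoint pairs of legs, one outgoing and one incoming, by \textit{dashed edges}. These edges are odd and have degree $-1$. Label the remaining incoming legs by $E$ and the remaining outgoing legs by $F$, and pass to coinvariants under renaming of legs.

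The differential is the sum of the internal differentials and of one term for each dashed edge. This term cuts the edge and labels its ends by $\phi$, and subtracts the result of gluing the edge in $M$. So $\LL(M)$ is a Koszul complex, of the same kind as the Littlewood complexes of \cite{SSW}. The functors $\LL$ and $\boxtimes$ preserve short exact sequences and quasi-isomorphisms.

\begin{lem}\label{LG}
The map $\LL(\G_w)\to K_w(E,F)$ that sends dashed edges to zero and replaces ordinary edges by $\phi$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter both sides by the number of vertices, which removes $\partial$. The graphs without edges then form a subcomplex mapping isomorphically onto $K_w$. Filter the quotient by the total number of edges, which removes the cutting term. The gluing term turns a dashed edge into an ordinary one. Its anticommutator with the reverse operation is, up to sign, the number of edges. Hence the quotient is acyclic.
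\end{proof}

\subsection{Marking a component}
For a partition $\lambda$ of $a$, let $[\lambda]_b$, $b\in\{0,1\}$, be the gluing module with $a$ incoming and $b$ outgoing legs given by the irreducible representation $\lambda$ of the symmetric group. All its gluing maps are zero.

\begin{prop}\label{mark}
Let $w>0$. Suppose that $\LL(X\boxtimes\G_{w-k})$ is exact up to $r-k$ for all $1\le k\le w$ and all of the following modules $X$, placed in degree $0$:
\begin{enumerate}
\item[(a)] $X=X_1$, for $k=1$;
\item[(b)] $X=[\lambda]_0$ with $|\lambda|=k$, for $k\ge2$;
\item[(c)] $X=[\lambda]_1$ with $|\lambda|=k+1$ and at most $k$ rows, for $k\ge2$.
\end{enumerate}
Then $K_w(E,F)$ is exact up to $r$.
\end{prop}

\begin{proof}
Let $\G'_w$ be spanned by graphs with one marked connected component. When the marked component is glued to another one, their union is marked. Forgetting the mark is a morphism of gluing modules $\G'_w\to\G_w$. Since weight is additive, so is
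\[
\G_w\to\G'_w,\qquad \Gamma\mapsto\sum_{\gamma\in\pi_0(\Gamma)}\operatorname{weight}(\gamma)\,(\Gamma,\gamma).
\]
The composite is multiplication by $w$. Thus $\G_w$ is a direct summand of $\G'_w$.

Filter $\G_w'$ by the weight $k$ of the marked component. The graded pieces are $\G_k^c\boxtimes\G_{w-k}$. By Theorem \ref{fuks} we may replace $\G_k^c$ by $X_k$, placed in degree $k$.

For $k\ge2$, the wheels form a submodule of $X_k$ which is a sum of modules (b). The quotient consists of trees, and is a sum of modules $[\lambda]_1$ with $|\lambda|=k+1$. A trivalent tree has a vertex carrying two incoming legs, and is symmetric in them. So the sign representation does not occur, and $\lambda$ has at most $k$ rows. Now apply Lemma \ref{LG}.
\end{proof}

\subsection{Removing the marked component}
Let the triple be plain, and let $U$ be a finite-dimensional superspace. The algebra $\mathcal S=S(U\otimes E)$ consists of the polynomial functions of $u\in\Hom(U,E^*)$. Over $\mathcal S$ we form the cone
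\[
F/u=\operatorname{Cone}(\phi u:U\to F)=F\oplus U[1].
\]

There is a similar construction on the other side. Let $(E,F',\phi)\to(E,F,\phi)$ be a morphism of triples which is the identity on $E$. Over $S(F')$ put $E/\alpha=E\oplus\C\hat\alpha$. Here $\hat\alpha$ is odd of degree $-1$, with differential $\phi\in E\otimes F'$. Define
\[
D_w(F',F)=S(F')\otimes K_w(E/\alpha,F).
\]
If $F'$ lies in degree $0$, this is a complex of free modules over the polynomial functions of $\alpha\in F'^*$. Its fibre at $\alpha$ is $K_w(\operatorname{Cone}(\phi\alpha:\C\to E),F)$.

The complex $D_w$ is graded by the degree in $S(F')$ plus the number of labels $\hat\alpha$. Let $J_w(F',F)$ be its component of grade one. Like $K_w$, it preserves quasi-isomorphisms.

\begin{prop}\label{cones}
In the three cases of Proposition \ref{mark}, the complex $\LL(X\boxtimes\G_{w'})$ is quasi-isomorphic, up to parity, to a direct summand of
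\[
\text{\rm(a) }\ \mathcal S\otimes J_{w'}(F,F/u),\qquad
\text{\rm(b) }\ \mathcal S\otimes K_{w'}(E,F/u),\qquad
\text{\rm(c) }\ \mathcal S\otimes J_{w'}(F/u,F/u).
\]
In {\rm(a)} we take $U=\C^{1|0}$. In {\rm(b)} and {\rm(c)} we may take $U=\C^{\ell|0}$ if $\lambda$ has at most $\ell$ rows, or $U=\C^{0|\ell}$ if $\lambda$ has at most $\ell$ columns.
\end{prop}

\begin{proof}
Let $\mathbf U$ be the gluing module with $\mathbf U(I,\emptyset)=U^{\otimes I}$ and no other components. Consider $\LL(\mathbf U\boxtimes M)$. The legs of $\mathbf U$ labelled by $E$ contribute the factor $\mathcal S$. A dashed edge from $M$ to $\mathbf U$ amounts to a label from $U[1]$ on an outgoing leg of $M$, and cutting it is the differential of the cone. Hence
\[
\LL(\mathbf U\boxtimes M;E,F)=\mathcal S\otimes\LL(M;E,F/u).
\]
By Schur--Weyl duality $[\lambda]_0$ is a summand of $\mathbf U$. With Lemma \ref{LG} this proves (b).

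Let $\mathbf O$ be the module consisting of a single outgoing leg. In the same way, a dashed edge starting at this leg amounts to a label $\hat\alpha$. So $\LL(\mathbf O\boxtimes\G_{w'};E,F)$ is quasi-isomorphic to $J_{w'}(F,F)$, for any triple. Since $[\lambda]_1$ is a summand of $\mathbf U\boxtimes\mathbf O$, we get (c).

The module $X_1$ is spanned by the trivalent corolla and by the same corolla with a loop. In $\LL(X_1\boxtimes\G_{w'})$, the elements with no loop at the marked vertex, dashed or ordinary, form a subcomplex. The quotient is acyclic, because gluing maps dashed loops bijectively to ordinary ones. In the subcomplex the marked outgoing leg cannot be joined to the marked incoming legs, so it never gets a label from $U[1]$. By Lemma \ref{LG} the subcomplex is therefore quasi-isomorphic to the part of $\mathcal S\otimes J_{w'}(F,F/u)$ that is quadratic in $U$.
\end{proof}

We record two bounds on degrees. A corolla has degree $1$ and only one outgoing leg. So $K_w(E,F/u)$ lies in degrees $\ge0$, and therefore
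\begin{equation}\label{bound1}
\text{the complexes of Proposition \ref{cones} lie in degrees $\ge-1$.}
\end{equation}
The label $\hat\alpha$ is odd, so it occurs at most once on each corolla. Hence
\begin{equation}\label{bound2}
\text{if $F$ and $F'$ lie in degree $0$, then $D_w(F',F)$ lies in degrees $\ge0$.}
\end{equation}

\section{The stable range}

We say that $(r;p,q)$ is \textit{admissible} if $r\le0$ or \eqref{range} holds. If $(r;p,q)$ is admissible and $j\ge0$, then so are
\begin{equation}\label{adm}
(r-j;\,p,\,q),\qquad(r-j;\,p-j,\,q),\qquad(r-j;\,p-j,\,q-j).
\end{equation}

\begin{thm}\label{van}
Let $(E,F,\phi)$ be a plain triple of rank $p|q$. If $(r;p,q)$ is admissible and $r<w$, then $K_w(E,F)$ is exact up to $r$. In particular, for $\dim V=p|q$ and $r$ in the range \eqref{range}, the group $H^r(L_1)$ is concentrated in weight $r$.
\end{thm}

The proof uses Lemma \ref{acyc} of Appendix A. It says that a complex of free modules over a polynomial ring is exact up to $s$ if, on each stratum of codimension $d$, its fibres are exact up to $s-d$.

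\begin{proof}
We use induction on $w$, for all plain triples at once. The case $r\le0$ is trivial, so let $r\ge1$. Fix $k$ and $X$ as in Proposition \ref{mark}, and put
\[
s=r-k,\qquad w'=w-k .
\]
Then $s<w'<w$. We must show that the corresponding complex of Proposition \ref{cones} is exact up to $s$. By \eqref{bound1} we may assume $s\ge-1$, so that $k\le r+1\le p$.

\smallskip
\textit{Step 1: the outgoing leg.} Let $(E,\bar F,\phi)$ be a plain triple of rank $p'|q'$. We claim that
\begin{equation}\label{Jclaim}
\text{$J_{w'}(\bar F,\bar F)$ is exact up to $s$ if $s<p'$ and $(s;p'-1,q')$ is admissible.}
\end{equation}
Apply Lemma \ref{acyc} to $D_{w'}(\bar F,\bar F)$. At an even point $\alpha$ with $\phi\alpha\ne0$, the fibre is quasi-isomorphic to $K_{w'}(E/\C\phi\alpha,\bar F)$. This triple has rank $(p'-1)|q'$, so the fibre is exact up to $s$ by induction. The locus $\phi\alpha=0$ has codimension $p'>s$, and there \eqref{bound2} suffices. This proves \eqref{Jclaim}.

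\smallskip
\textit{Step 2: the incoming legs.} We apply Lemma \ref{acyc} over $\mathcal S$. Let $Z$ be the set of even maps $u:U\to E^*$ for which $\phi u$ is not injective. By \eqref{bound1}, the hypothesis of the lemma holds on $Z$ whenever
\begin{equation}\label{codim}
\codim Z\ge s+2 .
\end{equation}
For $U=\C^{\ell|0}$ with $1\le\ell\le k$, we have $\codim Z=p-\ell+1\ge r+2-k$. So \eqref{codim} holds for all such $U$.

Outside $Z$ we may replace the cone $F/u$ by the quotient $\bar F=F/\phi u(U)$. The plain triple $(E,\bar F,\phi)$ has rank $p|q$ minus $\dim U$. It remains to show that the fibres outside $Z$ are exact up to $s$.

\smallskip
\textit{Case} (a). Here $s=r-1$ and $\bar F=F/\C\phi u$, and the fibre is $J_{w'}(F,\bar F)$. We apply Lemma \ref{acyc} once more, to $D_{w'}(F,\bar F)$, with three strata of even points $\alpha\in F^*$.
\begin{itemize}
\item If $\alpha(\phi u)\ne0$, the triple $(E/\C\phi\alpha,\bar F,\phi)$ has rank $(p-1)|q$. By \eqref{adm} and induction, the fibre is exact up to $s$.
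\item If $\alpha(\phi u)=0$ but $\phi\alpha\ne0$, the rank is $(p-2)|q$, and the fibre is exact up to $s-1$. This is enough, since the stratum has codimension $1$.
\item The locus $\phi\alpha=0$ has codimension $p>s$, and \eqref{bound2} applies.
\end{itemize}

\smallskip
\textit{Case} (b). Take $U=\C^{k|0}$. The fibre is $K_{w'}(E,\bar F)$, of rank $(p-k)|q$. It is exact up to $s$ by \eqref{adm} and induction.

\smallskip
\textit{Case} (c). If $\lambda$ has at most $k-1$ rows, take $U=\C^{k-1|0}$. Then \eqref{Jclaim} applies with $p'=p-k+1$ and $q'=q$.

The only other partition is $\lambda=(2,1^{k-1})$. Suppose first that $s\le0$ or $r\le p-2$. Take $U=\C^{k|0}$, so that $p'=p-k>s$. We need $(s;p-k-1,q)$ to be admissible. This is clear if $s\le0$. Otherwise $s<p-k-1$, and the second inequality in \eqref{range} is preserved because $3k\ge2(k+1)$.

Finally, suppose that $s\ge1$ and $r=p-1$. Then $p\ge4$, and \eqref{range} forces $q\ge p$. Since $\lambda$ has two columns, we may take $U=\C^{0|2}$. As $s\le p-3$, we have $\codim Z=q-1\ge s+2$, which is \eqref{codim}. Now $p'=p$ and $q'=q-2$. Moreover $s<p-1$ and
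\[
3s\le3p-9\le2(p-1)+(q-5).
\]
So $(s;p-1,q-2)$ is admissible, and \eqref{Jclaim} applies.
\end{proof}

To deduce the classification we must take $G$-invariants. This functor is not exact when $pq\ne0$. The difficulty is handled by Lemma \ref{inv} of Appendix B.

Let $\mathbf A$ be the exterior algebra on symbols $A_1,\dots,A_p$ with $\deg A_j=2j-1$. We map it to $C(\g_0)$ by $A_j\mapsto\Str c_1^{2j-1}$.

\begin{thm}\label{class}
Let $\dim V=p|q$, and let $r\ge0$ satisfy \eqref{range}. Then for all $n$ and $m$, multiplication gives an isomorphism
\[
\mathbf A^{r-(n-m)}\otimes\mathcal B^{n,m}\xrightarrow{\ \sim\ }H^{n,m}_r .
\]
In particular, $H_r^{n,m}=0$ if $n-m>r$. Every characteristic class of degree $r$ of a flat $Q$-manifold of dimension $p|q$ is generated by the $A$-, $B$- and $C$-series through tensor products and permutations of indices. On an arbitrary $Q$-manifold of this dimension, every basic class of degree $r$ is generated by the $B$- and $C$-series.
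\end{thm}

\begin{proof}
Put $w=n-m$; we may assume $w\ge0$. Let $V_j$ have dimension $(p-j)|(q-j)$, for $0\le j\le\min(p,q)$.

Put $r'=\min(r,w-1)$. By Theorem \ref{van} and \eqref{adm}, the complex $K_w\otimes T$ built from $V_j$ is exact up to $r'-j$. By Lemma \ref{inv}, $(K_w\otimes T)^G$ is exact up to $r'$. Thus its only cohomology in degrees $\le r$ is $\mathcal B^{n,m}$, in degree $w$. This proves the statement about basic classes.

By the theorem of Fuks and Leites \cite{FL}, $H(\mathfrak{gl}(a|b))$ is the exterior algebra on the classes $\Str c_1^{2i-1}$, $1\le i\le\max(a,b)$. So the cone of $\mathbf A\to C(\mathfrak{gl}(V_j))$ is exact up to $2(p-j)-1$, and this number is at least $r-j$. The tensor product of the cone with $K_w\otimes T$ is then also exact up to $r-j$. By Lemma \ref{inv} and \eqref{prod}, the map
\[
H^r\big(\mathbf A\otimes(K_w\otimes T)^G\big)\to H_r^{n,m}
\]
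is an isomorphism. The left-hand side is $\mathbf A^{r-w}\otimes\mathcal B^{n,m}$.
\end{proof}

\section{Unstable characteristic classes}

Every product of tensors from the three series has degree $r\ge n-m$. This remains true if $Q$ itself is allowed as a factor. Hence a nonzero class with $r=n-m-1$ is not generated by the three series.

Suppose that such a class is nonzero on $(M,Q)$. Then its values on the $Q$-manifolds $(M,tQ)$ are not given by any universal combination of $A$, $B$, $C$ and $Q$ either. Indeed, $H_{tQ}(M)=H_Q(M)$ for $t\ne0$, and the two sides involve different powers of $t$.

\begin{thm}\label{unst}
Let $\dim V=p|q$.
\begin{enumerate}
\item If $p=0$ and $q\le3$, then all the groups $H_r^{n,m}$ are generated by the $A$-, $B$- and $C$-series.
\item If $q=0$ and $p\ge1$, there is a nonzero basic class with $r=p$ and $n-m=p+1$.
\item In all other dimensions there are a basic class $\Phi$ with $r=n-m-1$ and a polynomial homological vector field $Q$ on $\R^{p|q}$ such that $\chi(\Phi)\ne0$ in $H_Q(\R^{p|q})$.
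\end{enumerate}
\end{thm}

By Proposition \ref{basic}, the classes in (3) are invariants of arbitrary $Q$-manifolds of dimension $p|q$. The proof needs two lemmas. The first lets us ignore invariance when looking for cocycles.

\begin{lem}\label{tens}
Every cocycle $f\in K^r_w$ is a finite sum of cochains $\tau\circ\Phi$. Here $\Phi\in(K^r_w\otimes T)^G$ is a basic cocycle of some tensor type, and $\tau\in T^*$.
\end{lem}

\begin{proof}
Let $V'$ be a copy of $V$ on which $G$ acts trivially. Consider variables $\iota\in\Hom(V',V)$ and $\pi\in\Hom(V,V')$. Let $\Delta$ be the product of the determinants of the two diagonal blocks of $\pi\iota$. This is a $G$-invariant polynomial and not a zero divisor.

After inverting $\Delta$, the matrix $\iota$ becomes invertible, with $\iota^{-1}=(\pi\iota)^{-1}\pi$. So for large $d$ the expression $\Delta^df(\iota^{-1}\cdot c)$ is polynomial in $c$, $\iota$ and $\pi$. It is $G$-invariant and $\partial$-closed. Its homogeneous components in $\iota$ and $\pi$, expanded in a basis of $V'$, are basic tensor-valued cocycles. Setting $\iota=\pi=1$ recovers $f$.
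\end{proof}

A cochain in $K^{w-1}_w$ has the form $f(c_2,c_3)$ and is linear in $c_3$. It can be evaluated on an odd element $\mu\in\g_1$ and a homogeneous element $N\in\g_2$.

\begin{lem}\label{syz}
Let $D\subset\g_1$ be a subspace of odd elements with $[D,D]=0$, and let $\mu\in D$. Suppose that
\begin{equation}\label{smooth}
\ker(\operatorname{ad}_\mu:\g_1\to\g_2)=[\g_0,\mu]+D .
\end{equation}
Then for each homogeneous $N\in\g_2\setminus[\mu,\g_1]$ there is a basic cocycle $\Phi$ with $r=n-m-1$ and $\Phi(\mu,N)\ne0$.
\end{lem}

\begin{proof}
Consider the quadratic map $\Theta(c_2)=\frac12[c_2,c_2]$ on $\Pi\g_1$. We have $\partial c_2=0$ and, up to sign, $\partial c_3=\Theta(c_2)$. Choose homogeneous linear forms $l_1,\dots,l_b$ on $\g_2$ that vanish on $N$ and restrict to a basis of $[\mu,\g_1]^*$. Choose also a homogeneous form $l$ with $l(N)=1$.

The functions $l_i\Theta$ have independent differentials at $\mu$. They define a smooth formal germ $\Sigma$ with tangent space $\ker\operatorname{ad}_\mu$. The action map $G\times D\to\Pi\g_1$ takes values in the zero locus of $\Theta$, so its germ at $(1,\mu)$ factors through $\Sigma$. By \eqref{smooth} it is a submersion onto $\Sigma$. Therefore $l\Theta$ vanishes on $\Sigma$. In other words, $l\Theta$ lies in the ideal generated by the $l_i\Theta$ in the completed local ring at $\mu$.

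By faithful flatness the same is true in the local ring. Clearing denominators, we get polynomials $h,h_i$ in $c_2$ with
\[
(l\Theta)\,h=\sum_i(l_i\Theta)\,h_i,\qquad h(\mu)\ne0 .
\]
Then $f=l(c_3)\,h-\sum_il_i(c_3)\,h_i$ is a cocycle, and $f(\mu,N)\ne0$. Take a homogeneous component of $f$ with the same property and apply Lemma \ref{tens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unst}]
(1) For $q\le2$ we have $\g_k=0$ for $k\ge2$, so $K_w$ lies in degree $w$. For $q=3$ we have $L_1=\g_1\oplus\g_2$. Then $C(L_1)$ is the Koszul complex of the three Jacobi equations on the nine structure constants of a three-dimensional Lie algebra. Write these constants in Bianchi form,
\[
\varepsilon_{ijl}\nu^{lk}+a_i\delta_j^k-a_j\delta_i^k,\qquad\nu^{lk}=\nu^{kl}.
\]
The equations become $\nu^{ij}a_j=0$. Both parts $a=0$ and $a\ne0$ of the complex solution set have dimension $6$. So the equations form a regular sequence, and $K_w$ has cohomology only in degree $w$.

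Since $G$ is now reductive, \eqref{prod} gives $H_r^{n,m}=H^{r-w}(\mathfrak{gl}_q)\otimes\mathcal B^{n,m}$. The algebra $H(\mathfrak{gl}_q)$ is generated by the $A$-series.

\smallskip
(2) For $p=1$ the cochain $c^1_{111}$ is closed and not exact. For $p\ge2$ put
\[
f=c^2_{11}c^3_{11}\cdots c^p_{11}\,c^2_{111}.
\]
The differential of $c^2_{111}$ is proportional to $\sum_jc^2_{1j}c^j_{11}$. Every term of this sum contains one of the odd variables $c^2_{11},\dots,c_{11}^p$, so $f$ is closed. It pairs nontrivially with the chain
\[
x_1^2\partial_2\wedge\dots\wedge x_1^2\partial_p\wedge x_1^3\partial_2,
\]
which is a cycle because these fields commute. So $f$ is not exact.

By Lemma \ref{tens}, some basic cocycle of degree $p$ and weight $p+1$ is not exact in $K_{p+1}\otimes T$. Setting $c_1=0$ shows that it is nonzero in $H^{n,m}_p$ as well.

\smallskip
(3) Let $\xi$ be one of the odd coordinates, and call the others $z_i$. There are three cases.

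\textit{Resonant fields.} Suppose that $p\ge1$ and $p+q\ge3$, or that $p=0$ and $q\ge5$. Let
\[
X=\sum_i\lambda_iz_i\partial_{z_i},\qquad\mu=\xi X,\qquad D=\operatorname{span}(\xi z_i\partial_{z_i}),
\]
where the $\lambda_i$ are distinct odd positive integers. Then $[D,D]=0$, and $D$ is the kernel of $\operatorname{ad}_X$ on $\g_1$.

The operator $\operatorname{ad}_X$ is diagonalizable and commutes with $\operatorname{ad}_\mu$. Since $X=[\partial_\xi,\mu]$, it maps $\ker\operatorname{ad}_\mu\subset\g_1$ into $[\g_0,\mu]$. This proves \eqref{smooth}. Also, a nonzero $N\in\g_2$ with $[X,N]=0$ cannot lie in $[\mu,\g_1]$, because it would then lie in $[\mu,D]=0$. We choose such an $N$ as follows:
\begin{align*}
p\ge1:&\quad N=z_2^3\,\partial_{z_1},\quad z_2\text{ even},&&(\lambda_1,\lambda_2)=(3,1);\\
p=0:&\quad N=z_2z_3z_4\,\partial_{z_1},&&(\lambda_1,\dots,\lambda_4)=(9,1,3,5).
\end{align*}
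Lemma \ref{syz} gives a basic cocycle $\Phi$ with $v=\Phi(\mu,N)\ne0$ in $T$.

If $N$ is odd, put $Q=\mu+N$. This field is homological and vanishes to second order at the origin. So every coboundary $L_Q\Psi$ vanishes at the origin, while $\Phi$ takes the value $v$ there.

If $N$ is even, put $Q=\mu+\xi N=\xi(X+N)$, and restrict tensor fields to the line $\{z=0\}\cong\R^{0|1}$. On this line $Q$ vanishes, and its Taylor components of orders $1$, $2$, $3$ are $\xi X$, $\mu$, $\xi N$. Hence $\Phi$ restricts to $\pm\xi v$, while $L_Q\Psi$ restricts to $\pm\xi\,X\cdot\Psi(0)$. By invariance $X\cdot v=0$. As $X$ is diagonalizable on $T$, the nonzero vector $v$ is not in its image. Thus $\chi(\Phi)\ne0$.

\textit{Dimension $0|4$.} Let $\mu$ be the Chevalley--Eilenberg field of $\mathfrak a=\mathfrak{sl}_2\oplus\R$, with $\xi$ dual to the centre. Then $(\g_\bullet,\operatorname{ad}_\mu)$ is the cochain complex of $\mathfrak a$ with adjoint coefficients, shifted by one. We have $H^2(\mathfrak a,\mathfrak a)=0$, so \eqref{smooth} holds with $D=\R\mu$. The even field $N=z_1z_2z_3\partial_\xi$ represents a nonzero class in $H^3(\mathfrak a,\mathfrak a)$. The field $Q=\mu+\xi N$ is homological, and the preceding argument applies with $X=0$.

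\textit{Dimension $1|1$.} Write $x$ for the even coordinate. The space $\g_1$ has the basis
\[
e=x^2\partial_x,\qquad h=x\xi\partial_\xi,\qquad g=\xi x\partial_x,\qquad g'=x^2\partial_\xi .
\]
Let $Q=\xi x^2\partial_x\in\g_2$. Since $[e,Q]=0$, the chain $e\wedge Q$ is a cycle. We show that it is not a boundary.

The $3$-chains of the same weight and the same degree in $\xi$ are spanned by $e\wedge h\wedge g$ and $g\wedge g\wedge g'$. Compute modulo monomials containing $g$. The boundary of the second chain is then zero. Since $[e,g]=-Q$ and $[h,g]=Q$, the boundary of the first is $\pm h\wedge Q\pm e\wedge Q$. So $e\wedge Q$ is not a boundary.

By duality and Lemma \ref{tens}, there is a basic cocycle $\Phi$ of degree $2$ and weight $3$ with $\Phi(e,Q)\ne0$. On the line $\{x=0\}$, the field $Q$ and its first derivatives vanish, so all coboundaries vanish. The Taylor components of orders $2$ and $3$ on this line are $\xi e$ and $Q$. Hence $\Phi$ restricts to $\pm\xi\,\Phi(e,Q)\ne0$.
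\end{proof}

\begin{rem}
For $q=0$, Theorems \ref{class} and \ref{unst} place the first degree in which the classification fails between $\lfloor2p/3\rfloor+1$ and $p$. We expect it to be $p$, but have not proved this for $p\ge4$. The second inequality in \eqref{range} is needed only for the trees of symmetry type $(2,1^{k-1})$. Every other component with $k$ vertices lowers the degree at least as much as the rank.
\end{rem}

\appendix

\section{An acyclicity lemma}

The following is a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lem}\label{acyc}
Let $P$ be a finite-dimensional superspace, and let $Y$ be a bounded complex of finitely generated free $\C[P]$-modules. Suppose that $P_{\bar0}$ is a finite union of locally closed sets $Z$ such that, for $x\in Z$, the fibre $Y_x$ is exact up to $s-\codim Z$. Then $Y$ is exact up to $s$.
\end{lem}

\begin{proof}
Filtering by powers of the ideal generated by the odd coordinates, we may assume that $P$ is even. Let $j$ be the least degree with $H^j(Y)\ne0$. Let $\mathfrak p$ be an associated prime of $H^j(Y)$, of height $d$. Let $j_0$ be the least degree in which the fibre of $Y$ at $\mathfrak p$ has cohomology.

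The localization $Y_{\mathfrak p}$ is homotopy equivalent to a minimal free complex starting in degree $j_0$. Its terms have depth $d$, so the local cohomology of $Y_{\mathfrak p}$ vanishes in degrees $<j_0+d$. In degree $j$ this local cohomology is $H^0_{\mathfrak p}(H^j(Y)_{\mathfrak p})\ne0$. Hence $j\ge j_0+d$.

By semicontinuity, $H^{j_0}(Y_x)\ne0$ at all closed points $x$ of the variety of $\mathfrak p$. Some of these points lie in a set $Z$ of codimension $\le d$. Therefore $j_0>s-d$, and so $j>s$.
\end{proof}

\section{Invariants of the general linear supergroup}

Let $Y(V)$ be one of the two complexes used in the proof of Theorem \ref{class}:
\[
K_w\otimes T\qquad\text{or}\qquad\operatorname{Cone}\big(\mathbf A\to C(\mathfrak{gl}(V))\big)\otimes K_w\otimes T .
\]
The algebra $\mathbf A$ is kept fixed when $V$ varies. As before, $\dim V_j=(p-j)|(q-j)$. Put $d=\min(p,q)$.

\begin{lem}\label{inv}
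If $Y(V_j)$ is exact up to $r-j$ for all $0\le j\le d$, then $Y(V)^G$ is exact up to $r$.
\end{lem}

\begin{proof}
Let $H=H_1\times\dots\times H_d\subset G$ be the block-diagonal subgroup with $H_i=GL(1|1)$. Serganova and Sherman \cite[Corollary 6.2]{SS} proved that the constants form a direct summand of the $G$-module $\C[G/H]$. Since $W^H=(W\otimes\C[G/H])^G$ for every $G$-module $W$, the complex $Y(V)^G$ is a direct summand of $Y(V)^H$.

So it suffices to prove the following, by induction on $i$: if $Y(V_j)$ is exact up to $r-j$ for $0\le j\le i$, then $Y(V)^{H_1\times\dots\times H_i}$ is exact up to $r$. The case $i=0$ is the hypothesis.

Write $V=V_1\oplus\C^{1|1}$, where $H_i$ acts on $\C^{1|1}$ and $H'=H_1\times\dots\times H_{i-1}$ acts on $V_1$. Restricting cochains and projecting tensors gives an equivariant chain map $Y(V)\to Y(V_1)$. It is surjective and split in each degree. Taking $H'$-invariants, we get an exact sequence of complexes of $H_i$-modules
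\[
0\to P\to Y'\to Y''\to0,\qquad Y'=Y(V)^{H'},\quad Y''=Y(V_1)^{H'}.
\]
It is split in each degree, and $H_i$ acts trivially on $Y''$.

The terms of $P$ are direct summands of sums of mixed tensor powers of $\C^{1|1}$ with at least one factor. They are injective $H_i$-modules. Indeed, $\C^{1|1}$ and its dual are projective, projective modules form a tensor ideal, and projective and injective modules coincide \cite[Sec.~2.2]{SS}.

By induction, $Y'$ is exact up to $r$ and $Y''$ is exact up to $r-1$. So $P$ is exact up to $r$. Being a bounded-below complex of injective modules, it splits in these degrees. Hence $P^{H_i}$ is also exact up to $r$.

Now consider the exact sequence
\[
0\to P^{H_i}\to(Y')^{H_i}\to Y''\to0 .
\]
For $j\le r$, the connecting map $H^j(Y'')\to H^{j+1}(P^{H_i})$ is injective. Indeed, its composite with $H^{j+1}(P^{H_i})\to H^{j+1}(P)$ is the connecting map of the previous sequence, which is injective because $H^j(Y')=0$. Together with $H^j(P^{H_i})=0$, this gives $H^j((Y')^{H_i})=0$.
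\end{proof}

\end{document}
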